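# Near-optimal parameter domain decompositions for gravitational wave reduced bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hp-greedy method of Cerino, Diaz-Pace and Tiglio shrinks gravitational wave reduced bases by partitioning the parameter space. Its gains are empirical and depend on a seed. We build the partition instead from the dephasing between neighboring waveforms, and compare the result with *every* collection of $N$ linear spaces. For nondegenerate analytic chirps with $d$ parameters and of order $\Omega$ cycles, we prove that:

i) for any seeds, local dimension $O(\Omega N^{-1/d}+\log(1/\varepsilon))$ gives accuracy $\varepsilon$, and no method can improve the order of the first term;

ii) for post-Newtonian phases without logarithms, the local dimension is optimal up to a constant, uniformly in $N$, $\Omega$ and small $\varepsilon\ge e^{-\Omega}$;

iii) under a condition on the crossings of time-frequency tracks, it is asymptotically within a factor $1$, $1.81$ and $2.48$ of the optimum for $d=1,2,3$.

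We also give a family on which hp-greedy, with any seed, needs bases asymptotically at least $N/2$ times larger than ours. All results are analytical.

## I. Introduction

Detecting a gravitational wave (GW) and inferring its source require comparing data with a very large number of model waveforms. Reduced bases [1] and reduced order quadratures [2] make this affordable. Their online cost is proportional to the dimension of the basis, so one wants that dimension as small as the accuracy allows.

Cerino, Diaz-Pace and Tiglio [3] adapted the hp-greedy method of Eftang, Patera and Rønquist [4] to this purpose. They found numerically that local bases are smaller than a global one, and that the error can change by three orders of magnitude with the seed. Bayesian optimization of the seed and tree depth later gave bases four to five times smaller than global ones [5]. A recent review [6] states the local convergence rate as $e^{-cn^{1/d}}$ in the dimension $n$. Subdomains aligned with post-Newtonian (PN) phase coefficients are used in inference [7] and searches [8], and the optimal division of a template bank has been raised as an open problem [9].

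In numerical analysis, Maday and Stamm [10] learn an anisotropic distance empirically. Bonito *et al.* [11] and Barakat and Guignard [12] bound from above the number of subdomains needed for holomorphic problems. To our knowledge, no GW domain decomposition has been proved close to the best possible one.

We give such a decomposition. The main new ingredient is a bound on the parameter volume that a single linear space can represent. It makes no assumption on the shape of the subdomain, so it applies to hp-greedy with any hyperparameters and to any other partitioning rule.

Section II presents the algorithm and proves its optimality. Section III compares it with hp-greedy on a toy model. Section IV treats PN inspirals, and Section V discusses consequences and limitations.

## II. Dephasing-adapted hp reduced basis

We consider waveforms of unit norm in $L^2(I)$,
$$
h_\lambda(x)=A(x,\lambda)\,e^{2\pi i\Omega\Phi(x,\lambda)},\qquad x\in I,\quad\lambda\in D .
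$$
Here $I$ is a compact interval of times or frequencies, and $D\subset\mathbb R^d$ is compact and equal to the closure of its interior. The functions $A>0$ and $\Phi$ are real analytic on a neighborhood of $I$ times a connected neighborhood of $D$. The factor $\Omega\ge1$ sets the number of cycles. When $\Phi$ is linear in $\lambda$, increasing $\Omega$ amounts to dilating $D$.

The *track* of $h_\lambda$ is $\nu=\partial_x\Phi$, and we write $g=\nabla_\lambda\nu$. Let $\Delta$ be the open simplex of points $y=(x_1<\dots<x_d)$ in $I^d$. Define
$$
W(y,\lambda)=\det\big(g(x_1,\lambda),\dots,g(x_d,\lambda)\big),\qquad
J(\lambda)=\int_\Delta|W|\,dy,\qquad
\mathcal V=\int_DJ\,d\lambda .
$$
The *dephasing volume* $\mathcal V$ does not depend on the coordinates used on $D$. We assume throughout that the family is *nondegenerate*, meaning $\mathcal V>0$. By analyticity, $J>0$ almost everywhere.

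Two further properties are assumed only where stated.

- The family is *polynomial* if $\Phi(\cdot,\lambda)$ and $A(\cdot,\lambda)/A_0$ lie in the span of $v^{-r},\dots,v^r$, for a fixed integer $r$ and fixed positive functions $A_0(x)$, $v(x)$. The dependence on $\lambda$ may be nonlinear.
- It is *unisolvent* if $W\ne0$ on $\Delta\times D$ and the tracks of two different parameters agree at no more than $d-1$ points.

Our benchmark is $n_*(N,\varepsilon)$, the least $n$ for which there are $N$ subspaces of dimension at most $n$ such that each $h_\lambda$ lies within distance $\varepsilon$ of one of them. This is the inverse of the library width [11,13]. The tolerance used in [3] is $\varepsilon^2$.

We abbreviate
$$
\rho=\Omega N^{-1/d},\qquad L=\log(1/\varepsilon),\qquad R=1+\rho+\frac{L}{\log(e+L/\rho)} .
$$
Constants $c,C>0$ may change from line to line. They never depend on $\Omega$, $N$, $\varepsilon$, the dimensions of the bases, or the seeds.

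### A. p-refinement

On each subdomain we use the standard greedy algorithm. It starts from a seed and repeatedly adds the worst represented waveform. Let $\sigma_K$ be its maximum error after $K$ elements. We need a form of an estimate of DeVore, Petrova and Wojtaszczyk [14].

**Lemma 1.** *Suppose a compact set of unit vectors lies within distance $\delta$ of an $m$-dimensional space. Then $\sigma_K\le\sqrt2\,\delta^{1-m/K}$ for every seed and every $K>m$.*

*Proof.* The Gram determinant of the first $K$ selected vectors is $\prod_{j=0}^{K-1}\sigma_j^2\ge\sigma_K^{2K}$, where $\sigma_0=1$. The $m$ largest eigenvalues of the Gram matrix sum to at most $K$. By the Eckart–Young theorem, the others sum to at most $K\delta^2$. The arithmetic-geometric mean inequality bounds the determinant by
$$
\Big(\frac Km\Big)^m\Big(\frac{K\delta^2}{K-m}\Big)^{K-m}\le2^K\delta^{2(K-m)} .\qquad\square
$$

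### B. h-refinement

Fix a coarse grid of side $\eta$, and keep the closed cubes $Q$ whose interiors meet $D$. On each, define the *dephasing norm* of a parameter displacement $a$ by
$$
\|a\|_Q=\int_I\max_{\lambda\in Q\cap D}|a\cdot g(x,\lambda)|\,dx .
$$
It is a norm because $J>0$ almost everywhere. A *frame* for $Q$ is a set of vectors $a_1^Q,\dots,a_d^Q$ of norm at most one with maximal $|\det a^Q|$. Put
$$
\Gamma_\eta=\sum_Q\frac{|Q\cap D|}{|\det a^Q|},\qquad B_d=d^2\,\mathbb E|u_1| ,
$$
where $u$ is uniform on the unit sphere of $\mathbb R^d$. Thus $B_1=1$, $B_2=8/\pi$, $B_3=9/2$, and $B_d\le d^{3/2}$.

**Lemma 2.** $\limsup_{\eta\to0}\Gamma_\eta\le(B_d/d)^d\,\mathcal V$.

*Proof.* We use Lewis's position and a volume estimate of Ball [15]. Fix $\lambda$ with $J(\lambda)>0$. Then $T\mapsto\int_I|Tg|\,dx$ is a norm on matrices, so it attains a minimum $F$ on $\{\det T=1\}$. At the minimizer, put $u=Tg/|Tg|$ and $d\sigma=|Tg|\,dx$. Varying $T$ to $e^{tX}T$ with $X$ traceless gives $\int uu^{\mathsf T}d\sigma=(F/d)\,\mathrm{Id}$.

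Determinants of unit vectors have modulus at most one, so the Cauchy–Binet formula yields
$$
J=\frac1{d!}\int_{I^d}|\det(u(x_i))|\,d\sigma^{\otimes d}\ge\frac1{d!}\int_{I^d}\det(u(x_i))^2\,d\sigma^{\otimes d}=(F/d)^d .
$$

Let $a_j$ be the rows of $OT$, with $O$ a uniformly random rotation. The mean of $\sum_j\int|a_j\cdot g|\,dx$ is $(B_d/d)F\le B_dJ^{1/d}$. Hence some basis of determinant one satisfies
$$
\prod_j\int_I|a_j\cdot g|\,dx\le(B_d/d)^dJ(\lambda).
$$
As $Q\ni\lambda$ shrinks, $\|a_j\|_Q\to\int|a_j\cdot g|\,dx$. Normalizing this basis shows that $\limsup1/|\det a^Q|\le(B_d/d)^dJ(\lambda)$. Comparison with the coordinate basis bounds $1/|\det a^Q|$ uniformly. The reverse Fatou lemma completes the proof. $\square$

### C. hp refinement

**Algorithm.** Input: a budget $N$, a tolerance $\varepsilon$ and a coarse grid size $\eta$.

1. Compute a frame for each $Q$.
2. For an integer $k\ge1$, cut each $Q\cap D$ by the lattice of parallelepipeds with edges $a_j^Q/k$. Let $N_k$ be the total number of nonempty pieces.
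3. Take the largest $k$ with $N_k\le N$ and use its pieces as leaves. If there is no such $k$, use $D$ as the only leaf.
4. On each leaf, run the greedy algorithm from any seed until the error is at most $\varepsilon$.

The partition involves no seed. We keep $\eta$ fixed and allow constants to depend on it. Counting by volume gives
$$
\Gamma_\eta k^d\le N_k=(\Gamma_\eta+o(1))k^d .
$$
All leaves therefore have diameter at most $CN^{-1/d}$, and $k=(1+o(1))(N/\Gamma_\eta)^{1/d}$ as $N\to\infty$. Repeatedly halving the ranges of grid and lattice indices arranges the leaves in a binary tree of depth $\log_2N+O(1)$.

Let $n_{\rm alg}$ be the largest local dimension produced, maximized over all seeds.

**Theorem 1.** *There is $\varepsilon_0\in(0,1/e]$ such that, for all $\Omega\ge1$, $N\ge1$ and $\varepsilon<\varepsilon_0$,*
$$
c\min\{\Omega,R\}\le n_*\le n_{\rm alg}\le C(\rho+L).
$$
*For polynomial families, $n_{\rm alg}\le CR$.*

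In particular, $n_{\rm alg}\le Cn_*$ for every family when $L\le\rho$. For polynomial families, $n_*$ and $n_{\rm alg}$ are both comparable to $R$ for all $N$ and all $L\le\Omega$.

**Theorem 2.** *Consider any sequence $(\Omega,N,\varepsilon)$ with $\varepsilon\to0$ and $L/\rho\to0$.*

*(a) If $N\to\infty$, then for each $\gamma>0$ and every sufficiently small $\eta$,*
$$
n_{\rm alg}\le(B_d+\gamma+o(1))\;\Omega\,(\mathcal V/N)^{1/d}.
$$

*(b) If the family is unisolvent, then*
$$
n_*\ge\big((d!)^{1/d}-o(1)\big)\;\Omega\,(\mathcal V/N)^{1/d}.
$$

For unisolvent families and $\eta\to0$, the asymptotic ratio to the optimum is thus at most $\kappa_d=B_d/(d!)^{1/d}$, where
$$
\kappa_1=1,\qquad\kappa_2=4\sqrt2/\pi<1.81,\qquad\kappa_3<2.48,\qquad\kappa_d\le e\sqrt d .
$$
These numbers do not depend on the amplitude, the band or the parametrization.

For the upper bounds we construct comparison spaces, which the algorithm never has to compute. We factor out a reference phase, as in heterodyning and relative binning [16]. To obtain the constant in Theorem 2 we also change variables, in the spirit of Kosloff and Tal-Ezer [17].

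**Lemma 3.** *The waveforms of each leaf lie within distance $\delta$ of a space of dimension at most $m$ in each of the following cases.*

*(a) $m\ge1$ is arbitrary and $\delta=Ce^{C\rho-cm}$.*

*(b) The family is polynomial, $m=2rp+1$ with $p\ge1$, and $\delta=(C\rho/p)^p$.*

*(c) $\gamma>0$ is fixed, $k$ is large, $m=\lceil(1+\gamma)^5d\Omega/k\rceil$, and $\delta=C_\gamma e^{-c_\gamma\Omega/k}$.*

*For large $k$ these bounds hold on the whole parallelepiped containing the leaf.*

*Proof.* Choose a reference parameter $\lambda_c$ and an increasing polynomial bijection $X:[-1,1]\to I$. Set
$$
\varphi(t)=\Phi(X(\cos t),\lambda)-\Phi(X(\cos t),\lambda_c).
$$
The function $A(X(\cos t),\lambda)e^{2\pi i\Omega\varphi(t)}$ is even, periodic, and holomorphic in a fixed strip $|\operatorname{Im}t|\le\tau$. If it is bounded there by $M$, its $j$th cosine coefficient is at most $2Me^{-j\tau}$. Hence $h_\lambda$ is within
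$$
C_\tau Me^{-m\tau}\tag{1}
$$
of the space of polynomials in $X^{-1}(x)$ of degree less than $m$, multiplied by $e^{2\pi i\Omega\Phi(x,\lambda_c)}$.

(a) Take $X$ affine and $\lambda_c$ in the leaf. Then $|\varphi|\le CN^{-1/d}$ in the strip, so $M\le Ce^{C\rho}$.

(b) The real function $\theta=2\pi\Omega(\Phi(\cdot,\lambda)-\Phi(\cdot,\lambda_c))$ satisfies $|\theta|\le C\rho$. The first $p$ Taylor terms of $e^{i\theta}$ have error at most $(C\rho)^p/p!$. Their sum, multiplied by $A/A_0$, lies in the span of $v^{-rp},\dots,v^{rp}$.

(c) Let $\lambda_c$ be the center of the parallelepiped, and define
$$
b(x)=\frac12\sum_j\max_{\mu\in Q\cap D}|a_j^Q\cdot g(x,\mu)|+\frac{\gamma}{2|I|},\qquad
\beta=\int_Ib\le(1+\gamma)\frac d2 .
$$
For large $k$ we have $|\nu(x,\lambda)-\nu(x,\lambda_c)|\le b(x)/k$, since the last term of $b$ absorbs the $O(k^{-2})$ Taylor remainder.

Truncating and renormalizing the arcsine density gives a continuous positive probability density $w$ on $[-1,1]$ with $\pi w(s)\sqrt{1-s^2}\le1+\gamma$. The equation $b(X_0)X_0'=\beta w$ defines a $C^1$ bijection $X_0:[-1,1]\to I$ with $X_0'>0$. Approximate it in $C^1$ by a polynomial $X$ with the same end values, so closely that
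$$
0\le b(X(s))X'(s)\sqrt{1-s^2}\le(1+\gamma)^2\beta/\pi .
$$
For real $t$, $\varphi(t)$ is then real and $|\varphi'(t)|\le(1+\gamma)^3d/(2\pi k)$. In the strip, $|\varphi''|\le C_\gamma/k$. For $\tau$ small enough, depending on $\gamma$, Taylor's formula gives
$$
2\pi\Omega\,|\operatorname{Im}\varphi|\le(1+\gamma)^4\,\tau d\Omega/k .
$$
Thus (1) is at most $C_\gamma e^{-\gamma\tau d\Omega/k}$. $\square$

*Proof of the upper bounds.* By Lemma 1 with $K=2m$, a comparison space with $\delta\le\varepsilon^2/2$ gives $n_{\rm alg}\le2m$. Lemma 3(a) therefore yields $n_{\rm alg}\le C(\rho+L)$.

In the polynomial case, put $z=L/\rho$ and note that $R\ge c\rho\sqrt{e+z}$. Take $p=\lceil C'R\rceil$ with $C'$ large. Lemma 3(b) gives
$$
\delta\le(e+z)^{-p/2}\le e^{-C'L/2}\le\varepsilon^2/2 .
$$

For Theorem 2(a), use Lemma 3(c) and $K=\lceil(1+\gamma)m\rceil$. Then $\sigma_K\le\sqrt2\,\delta^{\gamma/(1+\gamma)}$. This is eventually below $\varepsilon$, because $\Omega/k$ is comparable to $\rho$ and $L=o(\rho)$. Since $\gamma$ is arbitrary,
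$$
n_{\rm alg}\le(1+o(1))\,d\,\Omega\,(\Gamma_\eta/N)^{1/d}.\tag{2}
$$
Lemma 2 finishes the proof. $\square$

### D. Optimality

For a subspace $V$ of dimension at most $n$, where $n\ge1$, let $P$ be its orthogonal projector and put
$$
E_\varepsilon=\{\lambda\in D:\|h_\lambda-Ph_\lambda\|\le\varepsilon\}.
$$
This set may be thin or disconnected. We bound its volume in two steps.

#### 1. The volume represented by one space

A waveform has one variable and $d$ parameters. We balance the two by passing to the product
$$
H_\lambda(y)=\prod_{i=1}^dh_\lambda(x_i)=a(y,\lambda)e^{2\pi i\Omega S(y,\lambda)},\qquad S=\sum_i\Phi(x_i,\lambda).
$$
The mixed Hessian of $S$ has determinant $W$. Such products are familiar from Fourier restriction to curves [18] and subspace clustering [19]. We combine them with a trace argument modeled on Landau's [20].

**Lemma 4.** *Let $U\subset\Delta$ be open and $D'\subset D$ compact. Suppose that*

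*(i) $W\ne0$ on $U\times D'$;*

*(ii) $\lambda\mapsto\nabla_yS$ is injective on $D'$ for each $y\in U$;*

*(iii) $y\mapsto\nabla_\lambda S$ is injective on $U$ for each $\lambda\in D'$.*

*Fix a nonzero $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$, and let $j(\lambda)=\int\chi|W|\,dy$. Then, for small $\varepsilon$,*
$$
\Omega^d\int_{E_\varepsilon\cap D'}j\,d\lambda\le(1+C\varepsilon+o(1))\binom{n+d-1}{d},
$$
*where $o(1)\to0$ as $\Omega\to\infty$, uniformly in $V$, $n$ and $\varepsilon$.*

*Proof.* Write $E=E_\varepsilon\cap D'$ and $Z=\int_Ej$. Since $j\ge c$ on $D'$, we have $|E|\le CZ$.

Let $\Pi$ project $L^2(U)$ onto the restriction to $U$ of the $d$th symmetric tensor power of $V$. Its rank is at most $\binom{n+d-1}{d}$. Comparing $H_\lambda$ with $(Ph_\lambda)^{\otimes d}$ gives
$$
\|(1-\Pi)H_\lambda\|^2\le1-\|Ph_\lambda\|^{2d}\le d\varepsilon^2\qquad(\lambda\in E).\tag{3}
$$

Introduce the test functions and kernel
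$$
G_\mu(y)=\frac{\chi(y)|W(y,\mu)|}{a(y,\mu)}\,e^{2\pi i\Omega S(y,\mu)},\qquad
\mathcal K(\mu,\lambda)=\langle G_\mu,H_\lambda\rangle .
$$
Then $\mathcal K(\lambda,\lambda)=j(\lambda)$.

On the support of $\chi$, the $y$-gradient of $S(y,\lambda)-S(y,\mu)$ has length at least $c|\lambda-\mu|$. This follows from (i) for nearby parameters, and from (ii) and compactness for the others. All $y$-derivatives of this difference are $O(|\lambda-\mu|)$. Integrating by parts $d+1$ times gives
$$
|\mathcal K(\mu,\lambda)|+|\langle G_\mu,G_\lambda\rangle|\le C(1+\Omega|\lambda-\mu|)^{-d-1}.\tag{4}
$$

Uniformly for $\mu\in D'$ and bounded $u$,
$$
\mathcal K(\mu,\mu+u/\Omega)\longrightarrow\int\chi(y)\,|W(y,\mu)|\,e^{2\pi iu\cdot\nabla_\lambda S(y,\mu)}\,dy .
$$
By (i) and (iii), we may change variables to $\xi=\nabla_\lambda S(y,\mu)$, with $d\xi=|W|\,dy$. Plancherel's theorem shows that the squared $L^2(du)$ norm of the limit is $\int\chi^2|W|\,dy\le j(\mu)$. Since (4) controls large $u$,
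$$
\int_{D'}|\mathcal K(\mu,\lambda)|^2d\lambda\le(1+o(1))\,\Omega^{-d}j(\mu)\tag{5}
$$
uniformly in $\mu$.

Define operators $\mathsf H,\mathsf G:L^2(E)\to L^2(U)$ by $\mathsf Hf=\int_Ef(\lambda)H_\lambda\,d\lambda$ and $\mathsf Gf=\int_Ef(\lambda)G_\lambda\,d\lambda$. Write $\|\cdot\|_2$ for the Hilbert–Schmidt norm. From (3), (5), and Schur's test applied to (4), we obtain
$$
\|(1-\Pi)\mathsf H\|_2^2\le C\varepsilon^2Z,\qquad
\|\mathsf G^*\mathsf H\|_2^2\le(1+o(1))\Omega^{-d}Z,\qquad
\|\mathsf G\|_{\rm op}^2\le C\Omega^{-d}.
$$
Also $\|\mathsf G\|_2^2\le CZ$ and $\operatorname{tr}\mathsf G^*\mathsf H=Z$. Hence $\mathsf T=\mathsf G^*\Pi\mathsf H$ satisfies
$$
|\operatorname{tr}\mathsf T|\ge(1-C\varepsilon)Z,\qquad
\|\mathsf T\|_2\le(1+C\varepsilon+o(1))(\Omega^{-d}Z)^{1/2}.
$$
The inequality $|\operatorname{tr}\mathsf T|^2\le\operatorname{rank}(\mathsf T)\,\|\mathsf T\|_2^2$ proves the lemma. $\square$

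*Proof of Theorem 2(b).* Take $U=\Delta$ and $D'=D$. Unisolvence gives (i) and (ii). To check (iii), let $y\ne y'$ and write
$$
\nabla_\lambda S(y,\lambda)-\nabla_\lambda S(y',\lambda)=\int_Is(x)g(x,\lambda)\,dx,\qquad
s(x)=\#\{i:x_i>x\}-\#\{i:x_i'>x\}.
$$
The function $s$ is a nonzero integer step function. It vanishes near both ends of $I$ and has total variation at most $2d$. Its support therefore consists of at most $d$ intervals of constant sign. Subdivide them into exactly $d$ intervals $I_1<\dots<I_d$, and set $v_i=\int_{I_i}|s|g\,dx$. Then
$$
\det(v_1,\dots,v_d)=\int_{I_1\times\dots\times I_d}W(y,\lambda)\prod_i|s(x_i)|\,dy\ne0,
$$
because $W(\cdot,\lambda)$ has one sign on $\Delta$. Thus $\int sg\,dx=\sum_i\pm v_i\ne0$, which is (iii).

The sets $E_\varepsilon$ of $N$ optimal spaces cover $D$. Summing Lemma 4 over them gives
$$
\Omega^d\int_Dj\le(1+o(1))\,N\,\frac{(n_*+d-1)^d}{d!}.
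$$
The shift $d-1$ is negligible because $\rho\to\infty$. Finally, $\chi$ can be chosen with $\int_Dj$ arbitrarily close to $\mathcal V$. $\square$

If the family is unisolvent only on a subinterval of $I$, the same proof gives Theorem 2(b) with the dephasing volume of that subinterval.

#### 2. Dependence on the accuracy

We use Cartan's minimum modulus theorem [21, Ch. I, Theorem 11]. Suppose $F$ is holomorphic on $|z-z_0|\le2e\ell$, with $F(z_0)\ne0$ and $|F|\le e^q|F(z_0)|$ for some $q>0$. Then, for $0<t\le3e/2$,
$$
|F(z)|>|F(z_0)|\,\big(2t/(3e^3)\big)^q\tag{6}
$$
on $|z-z_0|\le\ell$, outside discs whose radii sum to at most $4t\ell$. We apply this on each component of a sublevel set, a device familiar from Kleinbock and Margulis [22].

**Lemma 5.** *Every nondegenerate family has a cube $D''\subset D$ and constants $c_0,\varepsilon_0>0$ such that*
$$
|E_\varepsilon\cap D''|\le C\,(n/\Omega)^d\,\varepsilon^{c/n}\qquad\text{for }1\le n\le c_0\Omega,\quad\varepsilon<\varepsilon_0 .
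$$

*Proof.* Choose an interior point $(y_0,\lambda_0)$ with $W\ne0$. Conditions (i)–(iii) hold on a small ball $U$ about $y_0$ and a small cube $D'$ about $\lambda_0$, since the mixed Hessian is nearly constant there.

At some coordinate of $y_0$, the first component of $g(\cdot,\lambda_0)$ is nonzero. After shrinking $D'$, it stays away from zero on a fixed $x$-interval times $D'$. By monotonicity, Lemma 4 with one parameter then applies to each segment $\Sigma$ crossing $D'$ in the direction $\lambda_1$. Its constants are uniform in $\Sigma$, since all the derivative bounds and lower bounds in its proof are uniform.

Taking $c_0$ small forces $\Omega$ to be large. For a small fixed $\varepsilon_0$, the two applications of Lemma 4 give
$$
|E_{\varepsilon_0}\cap D'|\le C(n/\Omega)^d,\qquad
\operatorname{length}(E_{\varepsilon_0}\cap\Sigma)\le Cn/\Omega .\tag{7}
$$

Let $D''$ be the concentric cube of half the side. Parametrize $\Sigma$ by $z=\lambda_1$ and continue $h_z$ holomorphically. With the inner product antilinear in its first argument, the function
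$$
F(z)=\langle(1-P)h_{\bar z},(1-P)h_z\rangle
$$
is holomorphic on a fixed complex neighborhood of $\Sigma$. It equals the squared error for real $z$, and $|F(z)|\le Ce^{C\Omega|\operatorname{Im}z|}$.

Consider a component of $\{z\in\Sigma:F(z)<\varepsilon_0^2\}$ that meets $D''$. By (7), its length is $\ell\le Cn/\Omega\le Cc_0$. For small $c_0$ it does not reach the ends of $\Sigma$, so $F(z_0)=\varepsilon_0^2$ at an endpoint $z_0$. The disc of radius $2e\ell$ about $z_0$ lies in the domain of $F$. On it, $|F|\le e^qF(z_0)$ with $q=C_1n$ for a constant $C_1$.

Apply (6) with $t=(3e^3/2)(\varepsilon/\varepsilon_0)^{2/q}$. The part of the component where $F\le\varepsilon^2$ has length at most
$$
8t\ell\le C\varepsilon^{c/n}\ell .
$$
If $t>3e/2$, this bound is trivial. Summing over components and integrating over the segments gives $|E_\varepsilon\cap D''|\le C\varepsilon^{c/n}|E_{\varepsilon_0}\cap D'|$. Now use (7). $\square$

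*Proof of the lower bound in Theorem 1.* Let $n=n_*\ge1$. If $n>c_0\Omega$, there is nothing to prove. Otherwise, $N$ sets obeying Lemma 5 cover $D''$, so $1\le C(n/\rho)^de^{-cL/n}$. With new constants,
$$
n\log(Cn/\rho)\ge cL .
$$
This forces $n\ge c\rho$. If $n\le L$, then $\log(Cn/\rho)\le C\log(e+L/\rho)$, so $n\ge cL/\log(e+L/\rho)$. The last bound is also true when $n>L$. Hence $n\ge cR$. $\square$

### E. Overfitting

Deep trees built on a fixed training set can overfit [3]. A suitable finite sample of each leaf rules this out.

**Proposition 1.** *Let $N$ exceed a fixed constant. Take $q=\lceil C(\rho+L)\rceil$ with $C$ large, and put $\Lambda=(1+\log q)^d$. In Step 4, train only on the $q^d$ tensor Chebyshev nodes of the leaf's parallelepiped, with tolerance $\varepsilon/(2\Lambda)$. Then the error is at most $\varepsilon$ on the entire leaf, and Theorems 1 and 2 still hold.*

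*Proof.* For large $k$, the map $\lambda\mapsto h_\lambda$ is holomorphic on the Bernstein polyellipse of parameter $2$ around the parallelepiped. Its norm there is at most $Ce^{C\rho}$. The standard Chebyshev estimates [23], applied in each variable, bound the Lebesgue constant by $\Lambda$ and the interpolation error by
$$
C(1+\Lambda)e^{C\rho}2^{-q}\le\varepsilon/2 .
$$
Each $h_\lambda$ is thus within $\varepsilon/2$ of a combination of training waveforms whose coefficients have absolute sum at most $\Lambda$. That combination is within $\varepsilon/2$ of the greedy space.

Lemmas 1 and 3 apply to the nodes, with $L$ replaced by $L+\log(2\Lambda)\le C(L+\rho)$. This changes $R$ and $\rho+L$ by at most constant factors. In the regime of Theorem 2, $\log\Lambda=o(\rho)$. $\square$

For boundary leaves, some nodes lie slightly outside $D$, in the neighborhood where the model is assumed defined.

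## III. A toy model application

Theorem 2 limits how much hp-greedy can gain over our algorithm. We now show that it can lose an unbounded factor, even with its best seed. Consider monochromatic signals with a slowly varying envelope,
$$
h_\lambda(x)=\sqrt{\tfrac23w(x)}\;e^{2\pi i\Omega\lambda x},\qquad
w(x)=1+x+\frac{\sin2\pi x}{\pi},\qquad x,\lambda\in[0,1].
$$
This family is unisolvent, with $g=1$ and $\mathcal V=\Gamma_\eta=1$.

### A. Domain partitioning

In hp-greedy [3], each cell has an anchor, which is its first greedy parameter. In one dimension the cell is cut midway between its first two greedy parameters. These become the anchors of its children. We take the greedy maxima over the whole cell.

The second greedy parameter minimizes the modulus of the overlap with the anchor. Here
$$
\langle h_\mu,h_\lambda\rangle=\tfrac23\hat w(\Omega(\lambda-\mu)),\qquad
\hat w(\xi)=\int_0^1w(x)e^{2\pi i\xi x}dx .
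$$
Direct integration gives $\hat w(1)=0$. Two integrations by parts give
$$
2\pi|\xi|\,|\hat w(\xi)|\ge|2e^{2\pi i\xi}-1|-\frac{|w'(0)|+|w'(1)|+\int|w''|}{2\pi|\xi|}\ge1-\frac7{\pi|\xi|}.
$$
All real zeros of $\hat w$ therefore satisfy $|\xi|<3$. In a cell longer than $2/\Omega$ the minimal overlap is zero. The second greedy parameter then lies within $3/\Omega$ of the anchor, however ties are broken.

### B. Convergence

**Proposition 2.** *Let $N\to\infty$, $\varepsilon\to0$ and $NL/\Omega\to0$. Then $n_{\rm alg}=(1+o(1))\Omega/N$. Every hp-greedy model with at most $N$ leaves and accuracy $\varepsilon$ has a local basis of dimension at least $(1/2-o(1))\Omega$, whatever its seed and stopping parameters.*

*Proof.* The first claim follows from (2) and Theorem 2(b).

Put $a=3/\Omega$. After the first cut, one child has length at least $1/2$, and its anchor is within $a/2$ of one of its ends. Its next cut is within $a$ of that end. The child at the opposite end loses length at most $a$, and again has its anchor within $a/2$ of an end. A tree with at most $N$ leaves has depth less than $N$. By induction, some leaf has length at least $1/2-3N/\Omega=1/2-o(1)$.

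A translation in $\lambda$ acts unitarily on the waveforms. We may thus apply Theorem 2(b), with a single space, to the domain $[0,1/2-\gamma]$ for any fixed small $\gamma>0$. This proves the second claim. $\square$

The envelope was designed so that $\hat w$ has an exact zero. The example shows that seed optimization cannot give hp-greedy a guarantee like Theorem 2. It does not describe typical behavior.

## IV. Gravitational waves from post-Newtonian inspirals

Let $x=f$ range over a compact band of positive frequencies, on which the noise spectrum $S_n$ is positive and analytic. The whitened, restricted stationary phase waveform has $A\propto f^{-7/6}S_n^{-1/2}$. Through 3.5PN order, at fixed coalescence time, its phase has the form [24]
$$
\Phi=\theta_0f^{-5/3}+\theta_2f^{-1}+\theta_3f^{-2/3}+\sum_{l=4}^{7}(\theta_l+\theta_l'\log f)f^{(l-5)/3}.
$$
Logarithms first appear at 2.5PN order.

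For $d\le3$, let $\lambda$ consist of the first $d$ of $(\theta_0,\theta_2,\theta_3)$. These encode the chirp mass, the mass ratio and one aligned spin parameter. Let $D$ be convex, and let the remaining coefficients be analytic functions of $\lambda$.

**Proposition 3.** *These families are nondegenerate on every band, and polynomial when truncated at or below 2PN order. They are unisolvent on every band below some frequency $f_*>0$. If only the $d$ leading terms are kept, they are unisolvent on every band.*

*Proof.* The polynomial property holds with $v=f^{1/3}$.

For $\lambda,\mu\in D$, let $\bar g$ be the mean of $g$ over the segment joining them. Then $\nu(f,\lambda)-\nu(f,\mu)=(\lambda-\mu)\cdot\bar g(f)$. Unisolvence follows if, for all $\lambda,\mu$, including $\lambda=\mu$, no nontrivial combination of $\bar g_1,\dots,\bar g_d$ has $d$ zeros. By the standard criterion for Chebyshev systems [25], it suffices that the Wronskians of $(\bar g_1,\dots,\bar g_i)$, $i\le d$, do not vanish on the band.

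With only the leading terms, $\bar g_j=\alpha_jf^{\alpha_j-1}$, where $(\alpha_j)=(-5/3,-1,-2/3)$. Each Wronskian is then a nonzero constant times a power of $f$.

All other terms carry higher powers of $f$ and have bounded coefficients. They multiply each Wronskian by $1+o(1)$ as $f\to0$, uniformly in $\lambda$ and $\mu$. This gives $f_*$.

Finally, $W$ is analytic in $(f_1,\dots,f_d)\in(0,\infty)^d$ and is not identically zero. It cannot vanish identically on any band. $\square$

Theorem 1 therefore applies to all these models, with the matching law $R$ through 2PN order. On any band, the factors $1$, $1.81$ and $2.48$ apply respectively to the Newtonian, nonspinning 1PN and aligned-spin 1.5PN families.

## V. Discussion and future work

The gain from partitioning observed in [3,5] obeys a definite law. While dephasing within a leaf dominates ($\rho\ge L$), the best local dimension is of order $\Omega N^{-1/d}$. Lowering it by a factor $s$ takes of order $s^d$ times more subdomains and $s^{d-1}$ times more storage. For polynomial phases, further refinement brings only the logarithmic gain described by $R$. Our algorithm attains these rates with every seed, so it needs no seed search.

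The results have three main limitations.

- The constants of Theorem 1 depend on the family, and Theorem 2 is asymptotic. Its regime requires leaves smaller than $D$ in every direction, which may take a large $N$ when a parameter affects the phase only weakly.
- We treat a single analytic mode with nonvanishing amplitude. We have not verified these hypotheses for the NRHybSur3dq8 data used in [3,5], and we claim no measured speedup on them.
- For $d\ge2$, the exact asymptotic constant remains open. For unisolvent families it lies between $(d!)^{1/d}$ and $B_d$.

Natural next steps are to close this gap, to treat sums of modes and precession, and to compare the algorithms numerically at moderate $N$.
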